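# Transverse instabilities of dark solitons of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transverse perturbations of line dark solitons of the (2+1)-dimensional defocusing nonlinear Schrödinger (NLS) equation are studied for all amplitudes $0<\nu\le1$. Hoefer and Ilan found formally that the Mach number separating absolute from convective instability is $M_{\rm cr}=1+\frac29\nu^4+O(\nu^6)$ as $\nu\to0$. We prove that $M_{\rm cr}>1+\frac29\nu^4$ at every amplitude, and that the soliton is absolutely unstable whenever $M<M_{\rm cr}$. The proof uses a comparison with a scalar operator, which also gives the stable branch of the dispersion relation explicitly to within 4.5% at all amplitudes and wavenumbers. A second pair of eigenvalues is shown to exist for every amplitude and every nonzero wavenumber, which disproves a conjecture of Hoefer and Ilan. For shallow solitons, the expansions of the dispersion relation, the maximum growth rate and $M_{\rm cr}$ are proved to converge, and their next terms are found in closed form.

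## 1. Introduction

Line dark solitons of the NLS equation

$$i\psi_t=-\tfrac12(\psi_{xx}+\psi_{yy})+|\psi|^2\psi \tag{1.1}$$

are unstable to long transverse waves [1, 2]. Kamchatnov and Pitaevskii [3] explained why they are nevertheless seen in fast flows past obstacles: a flow along the soliton can turn the instability from *absolute* (growth at a fixed point) to *convective* (growth that is swept away). The accepted criterion places the transition at the smallest group velocity $w_{\rm cr}$ of the stable branch of the dispersion relation [3, 4, 5]. The corresponding Mach number is denoted by $M_{\rm cr}$.

The dispersion relation is explicit in the Kadomtsev–Petviashvili (KP) limit of small amplitude $\nu$ [6, 7]. At finite amplitude there are formal expansions for long waves [1], carried to third order in [8], and near the cutoff wavenumber [9]. Hoefer and Ilan [5] computed the first correction to the KP limit and deduced that $M_{\rm cr}=1+\frac29\nu^4+O(\nu^6)$. Their conclusion that the transition is supersonic at all amplitudes rests on numerical computation. The rigorous results known to us concern the existence of the instability [2] and the cutoff wavenumber [10], but not the transition.

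The purpose of this paper is to replace these asymptotic and numerical conclusions by theorems. The main result is that, **for every $0<\nu\le1$,**

$$w_{\rm cr}>\nu+\tfrac29\nu^3,\qquad M_{\rm cr}>1+\tfrac29\nu^4,$$

**and the soliton is absolutely unstable in every flow with $M<M_{\rm cr}$** (Theorems 3.1 and 3.2). The constant $\frac29$ is optimal. We also obtain:

- Explicit two-sided bounds for the whole stable branch (Theorem 2.3).
- A second pair of eigenvalues at all amplitudes and nonzero wavenumbers (Theorem 2.4). Conjecture 2.2 of [5] asserts that there is only one pair beyond the cutoff.
- Convergence of the shallow expansions of [5], and their next terms (Theorem 2.6 and Corollaries 2.7 and 3.4).

Section 2 treats the spectrum, Section 3 the transition, and Section 4 oblique dispersive shock waves (DSWs). Section 5 lists what remains open. The longer calculations are in the appendices.

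## 2. Transverse spectrum of dark solitons

### 2.1. Linearized eigenvalue problem

Up to the symmetries of (1.1), the dark soliton is

$$\psi_s=[i\kappa+\nu\tanh(\nu\xi)]e^{-it},\qquad \xi=x-\kappa t,\qquad \kappa=\sqrt{1-\nu^2}.$$

Put $\zeta=\nu\xi$, $T=\tanh\zeta$, $S=\operatorname{sech}^2\zeta$, $c=\kappa/\nu$, and

$$A=\partial_\zeta+T,\qquad B=\partial_\zeta+2T,\qquad H=-\partial_\zeta^2-2S=A^*A-1=BB^*-4 .$$

These are the classical Darboux factorizations; related ones solve the one-dimensional problem in [11]. The spectrum of $H$ is $\{-1\}\cup[0,\infty)$, with ground state $\operatorname{sech}\zeta$. Norms and inner products are those of $L^2(d\zeta)$.

Substituting $\psi=\psi_s+(\varphi_R+i\varphi_I)e^{-it}$ in (1.1) and linearizing gives, for $\varphi=(\varphi_R,\varphi_I)$,

$$\varphi_t=J\left(L_0-\tfrac12\partial_y^2\right)\varphi,\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad L_0=\frac{\nu^2}{2}\begin{bmatrix}B^*B&2cB^*\\2cB&H+4c^2\end{bmatrix}. \tag{2.1}$$

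Modes $\varphi=f\,e^{i(ky-\Omega t)}$ satisfy

$$(L_k-\Omega\sigma)f=0,\qquad L_k=L_0+\tfrac12k^2,\qquad \sigma=iJ=\sigma^* . \tag{2.2}$$

The limiting operators at $\zeta=\pm\infty$ show that the essential spectrum of (2.2) consists of the real $\Omega$ with

$$|\Omega|\ge\Omega_e(k)=\min_{p\in\mathbb R}\Big\{\sqrt{(p^2+k^2)\big(1+\tfrac14(p^2+k^2)\big)}-\kappa p\Big\}.$$

For real $|\Omega|<\Omega_e$, the self-adjoint operator $L_k-\Omega\sigma$ has positive essential spectrum. We use the following known result.

**Theorem 2.1** ([1, 2, 12]; see [5, Theorem 2.1 and Appendix B] and [10, Appendix A]). *The negative spectrum of $L_0$ is one simple eigenvalue $-\frac12k_c^2$, where $k_c^2=\nu^2-2+2\sqrt{1-\nu^2+\nu^4}$. For $0<|k|<k_c$, problem (2.2) has exactly one eigenvalue in the upper half-plane. It is simple and has the form $\Omega_0=i\Gamma(|k|)$. For real $|k|\ge k_c$ the spectrum is real.*

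For $k>0$ define

$$z=\frac{k^2}{\nu^2},\qquad \mu=\frac{2\kappa k}{\nu^2},\qquad V=\frac{2\Omega}{\nu k},\qquad E=3+z .$$

With $f=(a/\sqrt z,\ ib)$, problem (2.2) becomes

$$zG=\mu b-iBa,\qquad a+Vb+iB^*G=0,\qquad (H+z)b+\mu G+Va=0, \tag{2.3}$$

where the first equation defines $G$.

### 2.2. Comparison with a scalar operator

Let $\Omega\ge0$. The quadratic form of $2\nu^{-2}(L_k-\Omega\sigma)$ is

$$Q(a,b)=z^{-1}\|\mu b-iBa\|^2+\|a\|^2+2V\operatorname{Re}\langle a,b\rangle+\langle(H+z)b,b\rangle .$$

For fixed $b$, the minimizer $a(b)$ solves the first two equations in (2.3). Equivalently,

$$RG=Cb,\qquad R=H+4+z\ge E,\qquad C=\mu+iVB .$$

The minimum is $\langle\mathcal Sb,b\rangle$, where

$$\mathcal S=H+z-V^2+C^*R^{-1}C .$$

The map $b\mapsto a(b)$ is bounded on $L^2$, and $Q(a,b)\ge\langle\mathcal Sb,b\rangle+\|a-a(b)\|^2$.

Put $j=iAb$. Then

$$\langle Rb,b\rangle=\|j\|^2+E\|b\|^2,\qquad \operatorname{Re}\langle Cb,b\rangle=\mu\|b\|^2+V\operatorname{Re}\langle j,b\rangle .$$

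Expanding the squares therefore verifies, for every $\tau\in(-1,1)$, the identity

$$\langle\mathcal Sb,b\rangle=\langle R(G-\tau b),G-\tau b\rangle+(1-\tau^2)\|j+pb\|^2+e(\tau)\|b\|^2, \tag{2.4}$$

where

$$p=\frac{\tau V}{1-\tau^2},\qquad e(\tau)=z-1+2\mu\tau-E\tau^2-\frac{V^2}{1-\tau^2}.$$

**Lemma 2.2.** *Suppose that $k>0$, $\Omega\ge0$ and $\inf\operatorname{spec}(L_k-\Omega\sigma)=0$. Then zero is a simple isolated eigenvalue, and $e$ has a unique maximizer $\tau\in[0,1)$. The quantities*

$$\Lambda=\frac V{1-\tau^2},\qquad s=1-3\tau^2,\qquad D=-e(\tau)$$

*satisfy $0<s\le1$ and*

$$\mu=\tau(E+\Lambda^2),\qquad s(1+\Lambda^2)=\frac{4-s}3z+D,\qquad 0\le D\le\frac{\Lambda^2s^2}{3E}. \tag{2.5}$$

*Proof.* The hypothesis gives $\inf\operatorname{spec}\mathcal S=0$, so $e\le0$ on $(-1,1)$ by (2.4). The function $e$ is strictly concave and $e'(0)\ge0$. If $V>0$, it tends to $-\infty$ at $\tau=1$. If $V=0$, then $e(1)\le0$ gives $\mu\le2$, so the maximizer $\mu/E$ is less than one. The first relation in (2.5) is $e'(\tau)=0$. Substituting it in $e(\tau)$ gives the second, which shows that $s>0$.

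Take $b=\phi=2^{-1/2}e^{ip\zeta}\operatorname{sech}\zeta$. Then $j+p\phi=0$ and

$$R(G-\tau\phi)=\big[\mu-Vp-\tau(E+p^2)+i(V-2\tau p)T\big]\phi=i\Lambda sT\phi .$$

Since $\|\phi\|=1$, $\|T\phi\|^2=\frac13$ and $R\ge E$, identity (2.4) gives $0\le\Lambda^2s^2/(3E)-D$. This proves (2.5).

Because $s(4-s)\le3$, (2.5) implies $D\le(z+D)/(3E)$, so $D<\frac13$. If $b\perp\phi$, the spectral gap of $H$ gives $\|j+pb\|\ge\|b\|$. Hence

$$\langle\mathcal Sb,b\rangle\ge(1-\tau^2-D)\|b\|^2\ge\tfrac13\|b\|^2 .$$

Thus $Q$ is coercive on a subspace of codimension one, and the min–max principle completes the proof. ∎

### 2.3. The dispersion relation at arbitrary amplitude

For real $\Omega$ define $k(\Omega)>0$ by

$$k(\Omega)^2=-2\inf\operatorname{spec}(L_0-\Omega\sigma).$$

The right side is convex, and it is even by complex conjugation. Hence $k(\Omega)\ge k(0)=k_c$. By Lemma 2.2 and analytic perturbation theory [13], $k(\Omega)$ is real analytic.

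The ground state $f_0$ of $L_0$ is real, so $\sigma f_0$ is nonzero and orthogonal to $f_0$. The second-order perturbation formula then gives $(k^2)''(0)>0$. By convexity, $k'(\Omega)>0$ for all $\Omega>0$.

The inverse function $\Omega_0(k)$, $k\ge k_c$, is the **stable branch** of the dispersion relation. For small imaginary $\Omega\neq0$, the value $k(\Omega)$ is real and less than $k_c$. So this branch continues the unstable one, and $\Omega_0^2$ is real analytic on $(0,\infty)$ with a simple zero at $k_c$.

**Theorem 2.3.** *For $0<\nu\le1$ and $k\ge k_c$ let*

$$\Omega_*^2=\frac{k^2}4\max_{0\le\tau\le1}(1-\tau^2)\big[k^2(1-\tau^2)+4\kappa k\tau-\nu^2(1+3\tau^2)\big].$$

*Then*

$$(1-\epsilon_*)\,\Omega_0^2\le\Omega_*^2\le\Omega_0^2,\qquad \epsilon_*=\min\Big\{\frac{8z^2}{27},\ \frac1{12},\ \frac1{9+3z}\Big\}.$$

*In particular, $\Omega_*\le\Omega_0\le1.045\,\Omega_*$.*

*Proof.* By definition, $4\Omega_*^2/(\nu k)^2$ is the maximum of $V^2+(1-\tau^2)e(\tau)$. This is at most $V^2$ because $e\le0$. At the $\tau$ of Lemma 2.2 we have $1-\tau^2=(2+s)/3$, so the maximum is at least

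$$V^2\Big[1-\frac{s^2}{E(2+s)}\Big].$$

Since $D\le s\Lambda^2$, (2.5) gives $s\le\min\{1,4z/E\}$. The fraction is therefore at most $1/(3E)$, which settles the case $z\ge1$. For $z\le1$ it is also at most $8z^2/[3(1+z)E^2]$, which is bounded by both $8z^2/27$ and $1/12$. ∎

### 2.4. A second pair of eigenvalues

**Theorem 2.4.** *For every $0<\nu\le1$ and $k>0$, problem (2.2) has real eigenvalues $\pm\Omega_1$ with $0<\Omega_1<\Omega_e(k)$. If $k\ge k_c$, then $\Omega_1>\Omega_0(k)$.*

*Proof.* Let $\lambda_2(\Omega)$ be the second min–max value of $L_k-\Omega\sigma$. It is continuous, and $\lambda_2(0)\ge k^2/2$ by Theorem 2.1. Appendix A constructs a two-dimensional space on which $Q$ is negative definite at $\Omega=\Omega_e$. Thus $\lambda_2(\Omega_e)<0$, and $\lambda_2$ vanishes at some $\Omega_1\in(0,\Omega_e)$.

The essential spectrum of $L_k-\Omega_1\sigma$ is positive, so $\Omega_1$ is an eigenvalue of (2.2). Conjugation gives $-\Omega_1$. If $k\ge k_c$, then $\lambda_2>0$ on $[0,\Omega_0]$ by Lemma 2.2 and the definition of $\Omega_0$. ∎

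There are thus at least four real eigenvalues for $k>k_c$, so Conjecture 2.2 of [5] fails at every amplitude and every such wavenumber. For the black soliton, $\nu=1$, an additional mode is known in the physics literature as the surface phonon of a condensate at a hard wall [14]. That description relies on a parity which moving solitons lack.

### 2.5. Shallow solitons and the maximum growth rate

We first show that the long-wave growth rate of [1] is an upper bound throughout the unstable band.

**Lemma 2.5.** *For $0<\nu\le1$ and $0<k<k_c$, we have $\Gamma(k)<\nu k/\sqrt3$.*

*Proof.* Here $V$ is imaginary. Pair the last two equations in (2.3) with $a$ and $b$, add, and take the real part. This gives

$$\|a\|^2+\langle Hb,b\rangle=-z(\|G\|^2+\|b\|^2)<0 .$$

Since $BS=0$, we have $\int Sa=-V\int Sb$. As $\int S^2=\frac43$, it follows that $\|a\|^2\ge\frac34|V|^2|\int Sb|^2$. The Poincaré inequality for the Legendre operator in the variable $T$ reads $\langle Hb,b\rangle\ge-|\int Sb|^2$. Hence $|V|^2<\frac43$. ∎

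Put $\eta=\mu/\sqrt3$, and let $\psi_1(x)=\sum_{n\ge0}(x+n)^{-2}$ be the trigamma function. The following is proved in Appendix B.

**Theorem 2.6.** *For $\eta$ in any compact subinterval of $(0,\infty)$ and $z$ sufficiently small, $\Omega_0^2=\frac13\nu^2k^2F(\eta,z)$, where $F$ is jointly analytic, including at $z=0$. Moreover,*

$$F=\underbrace{\eta-1}_{\rm KP}+\underbrace{z/3}_{\text{first correction}}+\underbrace{c_2(\eta)z^2}_{\text{second correction}}+O(z^3), \tag{2.6}$$

*where, with $\ell=\sqrt{1+2\eta}$,*

$$c_2(\eta)=\frac2{9\eta}\Big[1-\frac{\eta-1}{\ell}\sum_\pm\psi_1\Big(\frac{1+\ell}2\pm\sqrt{1-\eta}\Big)\Big]. \tag{2.7}$$

Unlike an expansion of $\Omega_0$ itself, (2.6) is uniform across the cutoff. Its square root yields the correction in [5, Proposition 2.3], with the opposite sign to the one printed there. The growth rate and critical velocity stated in [5] agree with the sign in (2.6).

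At fixed $\nu$ we have $z=\frac34\varepsilon\eta^2$, where $\varepsilon=\nu^2/\kappa^2$. Thus

$$F=\eta-1+\tfrac14\varepsilon\eta^2+\tfrac9{16}\varepsilon^2\eta^4c_2(\eta)+O(\varepsilon^3). \tag{2.8}$$

**Corollary 2.7.** *Let $\Gamma_{\max}=\max_k\Gamma(k)$. For small $\nu$, the ratio $\Gamma_{\max}/\nu^3$ is a convergent power series in $\nu^2$, and*

$$\Gamma_{\max}=\frac{\nu^3}{3\sqrt3}\Big[1+\frac{\nu^2}3+\frac{10-9c_2(2/3)}{54}\nu^4+O(\nu^6)\Big].$$

*The coefficient of $\nu^4$ is approximately $0.0855$.*

*Proof.* We have $\Gamma^2=-\frac14\nu^6(1+\varepsilon)\eta^2F$. Lemma 2.5 excludes small $\eta$ from the maximization, and the cutoff excludes large $\eta$. At $\varepsilon=0$, the function $-\eta^2F$ has a unique, nondegenerate maximum at $\eta=\frac23$. The maximum is therefore analytic in $\varepsilon$. By (2.8) it equals

$$\tfrac4{27}\Big[1-\tfrac13\varepsilon+\tfrac1{27}\big(4-9c_2(\tfrac23)\big)\varepsilon^2+O(\varepsilon^3)\Big].$$

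Substitute $\varepsilon=\nu^2/(1-\nu^2)$ and take the square root. ∎

## 3. Absolute instability and the separatrix

A stationary soliton in a flow with tangential velocity $-w$ has Mach number $M=\sqrt{\kappa^2+w^2}$. By Galilean invariance, its perturbation is $\varphi(\xi,y+wt,t)$, where $\varphi$ solves (2.1). Following [3, 4, 5], define

$$w_{\rm cr}(\nu)=\inf_{k>k_c}\Omega_0'(k),\qquad M_{\rm cr}(\nu)=\sqrt{1-\nu^2+w_{\rm cr}^2}. \tag{3.1}$$

### 3.1. Absolute instability below the separatrix

The usual derivation of (3.1) follows saddle points into the complex $k$ plane, where the continuation of $\Omega_0$ is not known globally. The argument below needs $\Omega_0$ only near the real axis. It is a rigorous version of Sturrock's idea [15], used in [3], of examining how the real branches of the dispersion curve are connected.

Let $P(k)$ be the spectral projection onto the unstable mode, and let a hat denote the Fourier transform in $y$.

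**Theorem 3.1.** *Let $0<\nu\le1$ and $|w|<w_{\rm cr}$. Let $\varphi$ solve (2.1) with data $\varphi_0\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ such that $P(k)\hat\varphi_0(\cdot,k)\ne0$ for some $k\in(0,k_c)$. Then, for every nonempty bounded open set $U\subset\mathbb R^2$,*

$$\limsup_{t\to\infty}\frac1t\log\|\varphi(\xi,y+wt,t)\|_{L^2(U)}>0 .$$

*Proof.* Suppose not. Then, for each $g\in C_c^\infty(U;\mathbb C^2)$, the function

$$I_g(\omega)=\int_0^\infty e^{i\omega t}\iint\varphi(\xi,y+wt,t)\cdot g(\xi,y)\,d\xi\,dy\,dt$$

is holomorphic in $\operatorname{Im}\omega>0$. For large $\operatorname{Im}\omega$ it equals

$$\frac1{2\pi}\iint\big[(-i(\omega+wk)-JL_k)^{-1}\hat\varphi_0(\cdot,k)\big]\cdot\hat g(\cdot,-k)\,d\xi\,dk. \tag{3.2}$$

The integral (3.2) is holomorphic in the upper half-plane away from the two arcs

$$\omega(k)=-wk+i\Gamma(|k|),\qquad 0<|k|<k_c .$$

For bounded $k$ this follows from Theorem 2.1. (A nonreal eigenvalue at $k=0$ would persist for small $k$, contrary to Lemma 2.5.) For large $|k|$ we have $L_k\ge1$, and $JL_k$ is skew-adjoint in the norm $\langle L_kf,f\rangle^{1/2}$. The resolvent is bounded by $1/\operatorname{Im}\omega$ in that norm, so the tails converge locally uniformly.

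Put

$$r_g(k)=\int P(k)\hat\varphi_0(\cdot,k)\cdot\hat g(\cdot,-k)\,d\xi .$$

This function is real analytic on $(0,k_c)$. Eigenfunctions are analytic in $\xi$, so we can choose $g$ with $r_g\not\equiv0$ there. Note that $r_{\partial_yg}=-ik\,r_g$.

First let $w\ne0$. By reflection in $y$ we may take $w>0$. Let $\Delta$ be the region between the arc with $k>0$ and the segment $[-wk_c,0]$. Let $h_g$ be the difference between $I_g$ and the integral (3.2) in $\Delta$.

Since $\omega'(k)\ne0$, a local deformation of the $k$ contour continues $h_g$ across the open arc. By the residue theorem, it equals a fixed nonzero constant times $r_g(k)/\omega'(k)$ on the arc. Hence $K=ih_{\partial_yg}/h_g$ is meromorphic in $\Delta$ and near the open arc, and

$$K(\omega(k))=k,\qquad 0<k<k_c. \tag{3.3}$$

Because $w<w_{\rm cr}$, the analytic map $\Omega\mapsto\omega=\Omega-wk(\Omega)$ has derivative at least $1-w/w_{\rm cr}>0$ on $[0,\infty)$. Inverting it expresses $k(\Omega)$ as a holomorphic function $K_1(\omega)$ on a thin rectangle $\mathcal N$ around $[-wk_c,0]$, with $K_1(0)>k_c$.

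Small imaginary values of $\Omega$ parametrize the end of the arc at $-wk_c$, so $K=K_1$ there. The set $\Delta\cap\mathcal N$ is connected, so $K=K_1$ throughout it. Letting $k\to0$ in (3.3) now gives $K_1(0)=0$, a contradiction.

If $w=0$, both arcs lie on the imaginary axis. Let $\gamma>0$ be a regular value of $\Gamma$. The jump of (3.2) at $i\gamma$ must vanish, so the finite sum

$$\sum_{\Gamma(|k|)=\gamma}\frac{r_g(k)}{|\Gamma'(|k|)|}$$

is zero. Replacing $g$ by $\partial_y^ng$, $n=0,1,\dots$, gives a Vandermonde system, which forces each term to vanish. Thus $r_g\equiv0$, again a contradiction. ∎

### 3.2. The separatrix at arbitrary amplitude

**Theorem 3.2.** *For every $0<\nu\le1$,*

$$w_{\rm cr}(\nu)>\nu+\tfrac29\nu^3,\qquad M_{\rm cr}(\nu)>1+\tfrac29\nu^4 .$$

*Consequently, the soliton is absolutely unstable, in the sense of Theorem 3.1, whenever $M\le1+\frac29\nu^4$.*

The bounds of Theorem 2.3 cannot be differentiated, so we use exact identities for the group velocity. Fix $k>k_c$, and let $(a,b,G)$ solve (2.3) with $\Omega=\Omega_0(k)$ and $\|b\|=1$. Put

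$$W=\frac{\Omega_0'(k)}{\nu},\qquad m=-\operatorname{Re}\langle a,b\rangle,\qquad \tau_1=\operatorname{Re}\langle G,b\rangle,$$

$$G_1=G-\tau_1b,\qquad N=\mu\tau_1+z(1-\|G\|^2).$$

**Lemma 3.3.** *We have $m>0$ and*

$$2mW=\|a\|^2+z=Vm+N, \tag{3.4}$$

$$Vm=\|j\|^2+z-1+\mu\tau_1, \tag{3.5}$$

$$(1-\tau_1^2)Vm=V^2+\mu\tau_1\|G_1\|^2-\langle RG_1,G_1\rangle. \tag{3.6}$$

*Proof.* Differentiating (2.2) in $k$ and pairing with $f$ gives $k\|f\|^2=\Omega_0'\langle\sigma f,f\rangle$. This is the first equality in (3.4), and it shows that $m>0$. Pairing the last two equations in (2.3) with $a$ and $b$, respectively, gives the second equality and (3.5).

System (2.3) can be written as

$$a'=-2Ta+i(zG-\mu b),\qquad G'=2TG-i(a+Vb),$$

$$b'=-Tb-ij,\qquad j'=Tj+i\big((z-1)b+\mu G+Va\big).$$

It follows that $\operatorname{Re}(a\bar G-j\bar b)$ is constant, and hence zero. Pair $RG=Cb$ with $b$, pair the last equation in (2.3) with $G$, and subtract the real parts. Using $\operatorname{Re}\langle a,G\rangle=\operatorname{Re}\langle j,b\rangle$, we obtain

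$$2V\operatorname{Re}\langle j,b\rangle=4\tau_1-\mu(1+\tau_1^2+\|G_1\|^2).$$

On the other hand, $\mathcal Sb=0$. The expanded form of (2.4), which holds for every real $\tau$, gives at $\tau=\tau_1$

$$0=\langle RG_1,G_1\rangle+(1-\tau_1^2)\|j\|^2+2\tau_1V\operatorname{Re}\langle j,b\rangle+z-1-V^2+2\mu\tau_1-E\tau_1^2 .$$

Eliminating $\operatorname{Re}\langle j,b\rangle$, and then $\|j\|^2$ by (3.5), yields (3.6). ∎

*Proof of Theorem 3.2.* With $\tau$ as in Lemma 2.2, (2.4) and (2.5) give

$$\|G-\tau b\|^2\le\frac DE\le\frac{\Lambda^2s^2}{3E^2}. \tag{3.7}$$

Appendix C shows by elementary estimates that (2.5) and (3.4)–(3.7) imply $W>1+\frac29\nu^2$.

The infimum in (3.1) is attained. Indeed, $\Omega_0'\to\infty$ as $k\downarrow k_c$, and $\Omega_0'\ge k$ because $\|\sigma\|=1$. Thus $w_{\rm cr}>\nu+\frac29\nu^3$, and

$$M_{\rm cr}^2>1+\tfrac49\nu^4+\tfrac4{81}\nu^6\ge\big(1+\tfrac29\nu^4\big)^2 .\qquad∎$$

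### 3.3. The separatrix for shallow solitons

**Corollary 3.4.** *For small $\nu$, both $w_{\rm cr}/\nu$ and $M_{\rm cr}$ are convergent power series in $\nu^2$. With $C_2=3c_2(\frac43)+\frac43c_2'(\frac43)$,*

$$M_{\rm cr}=1+\frac29\nu^4+\Big(\frac8{81}+\frac89C_2\Big)\nu^6+O(\nu^8).$$

*The coefficient of $\nu^6$ is approximately $0.217$. The constant $\frac29$ in Theorem 3.2 cannot be increased.*

*Proof.* By Step 1 of Appendix C, $W\le\frac{11}9$ implies $\eta<7$. So (2.8) applies wherever the minimum can occur. Put $Y=\eta F_\eta-F$, with the derivative taken at fixed $\varepsilon$. Then

$$W^2=Y+\frac{(3F-Y)^2}{12F}.$$

At $\varepsilon=0$ we have $Y=1$ and $F=\eta-1$. There is then a unique, nondegenerate minimum at $\eta=\frac43$. For small $\varepsilon$, $W$ remains large near the cutoff $F=0$, so the minimum is analytic in $\varepsilon$. With $\eta=\frac43+\varepsilon\eta_1$,

$$W^2=1+\tfrac49\varepsilon+\varepsilon^2\Big[\tfrac23\eta_1+\tfrac14\big(3\eta_1+\tfrac89\big)^2+\tfrac{16}9C_2\Big]+O(\varepsilon^3).$$

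The bracket is smallest at $\eta_1=-\frac49$, where it equals $\frac{16}9C_2-\frac{20}{81}$. Now use $M_{\rm cr}^2=1+\nu^2(\min W^2-1)$ and $\varepsilon=\nu^2/(1-\nu^2)$. ∎

## 4. Oblique dispersive shock waves

In [5], an oblique DSW is classified by the instability of its trailing soliton. Consider a nonstationary oblique DSW with upstream Mach number $M_1$ and wave angle $\beta$, and suppose that $M_n=M_1\sin\beta\in(1,2]$. By the jump conditions in [5, Section 4.1], the trailing amplitude $\nu$ and the downstream Mach number $M_2$ satisfy

$$\nu=\frac{2\sqrt{M_n-1}}{M_n},\qquad M_2^2=\frac{M_1^2+4-4M_n}{M_n^2}.$$

The tangential velocity therefore satisfies $w^2=M_2^2-1+\nu^2=\cot^2\beta$, and Theorem 3.2 gives an explicit test.

**Corollary 4.1.** *The trailing soliton is absolutely unstable if $\cot\beta\le\nu+\frac29\nu^3$. In particular, for every $0<\nu\le1$, all wave angles with*

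$$\nu<\cot\beta\le\nu+\tfrac29\nu^3$$

*give a supersonic downstream flow and an absolutely unstable trailing soliton.*

## 5. Discussion and conclusions

The two-term formula of [5] for the separatrix, derived there for shallow solitons, is a strict lower bound at every amplitude. Below the separatrix, any smooth compactly supported perturbation that excites the unstable mode grows exponentially in every fixed region, along a sequence of times. No numerical computation enters the proofs. The decimals in Corollaries 2.7 and 3.4 are evaluations of (2.7).

Several questions remain open:

- We have not proved the converse of Theorem 3.1, that the instability is convective for all $M>M_{\rm cr}$.
- The monotonicity of $M_{\rm cr}$ on all of $(0,1]$ and the value $M_{\rm cr}(1)\approx1.4374$ remain numerical findings of [5]. Corollary 3.4 gives monotonicity only for small $\nu$.
- Theorem 2.4 does not exclude further pairs of eigenvalues.
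- Corollary 4.1 concerns the trailing soliton alone, and not the full modulated wavetrain.

## Appendix A. Trial functions for Theorem 2.4

**Parameters.** For $r\in(0,1)$ put

$$h=c\sqrt r,\qquad p=\frac{2h}{1+r},\qquad \gamma=2+ph,\qquad Z=\frac{4+p^2(3+r)}{1-r}.$$

The product $rZ$ tends to $0$ and $\infty$ at the two ends of the interval, so we can choose $r$ with $rZ=z$. Then $\mu=2h\sqrt Z$, and $K=p^2+z$ satisfies $K+4+4c^2=K/r$.

In scaled variables, $2\Omega_e/\nu^2$ is the minimum over $q$ of the convex function

$$\sqrt{(q^2+z)(q^2+z+4+4c^2)}-2cq .$$

Its derivative at $q=p$ is $p(1+r)/\sqrt r-2c=0$. Evaluating at $q=p$ shows that $\Omega=\Omega_e$ corresponds to $V=(Z-p^2)/\sqrt Z$.

**Trial functions.** For real $u,v$ define

$$a=\sqrt Z\,e^{ip\zeta}\big[-(hu+rv)+i(ru-hv)T-\tfrac12(1-r)vS\big],$$

$$b=e^{ip\zeta}\big[hu+v+i(hv-u)T\big].$$

Using $T'=S=1-T^2$ and $S'=-2TS$, the first equation in (2.3) gives

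$$G=Z^{-1/2}e^{ip\zeta}\big[\gamma u-pv+i(pu+\gamma v)T+(pv-u)S\big].$$

The left sides of the other two equations are

$$\rho_1=Z^{-1/2}e^{ip\zeta}S\big[2(pu+\gamma v)+4i(pv-u)T\big],$$

$$\rho_2=e^{ip\zeta}S\big[(2ph-4)v-(4h+2p)u\big].$$

**The quadratic form.** Let $\chi$ be a real, even, smooth cutoff equal to one near zero, and let $\chi_n(\zeta)=\chi(\zeta/n)$. Integration by parts gives

$$Q(\chi_na,\chi_nb)=\operatorname{Re}\int\chi_n^2(\rho_1\bar a+\rho_2\bar b)+\int\chi_n'^2\big(|a|^2/z+|b|^2\big).$$

The last integral is $O(1/n)$. Since $\int S=2$, $\int ST^2=\frac23$ and $\int S^2=\frac43$, the limit of $-\frac12Q$ as $n\to\infty$ is

$$\Big[\tfrac43r+p^2(1+r)(3+r)\Big]u^2+\tfrac83p(3+2r)uv+\Big[\tfrac83(2+r)+\tfrac23p^2r(1+r)\Big]v^2 .$$

The determinant of this form is at least

$$\tfrac{32}9r(2+r)+\tfrac89p^2r(9+10r+3r^2)>0,$$

so the form is positive definite.

The trial functions satisfy $(a,b)(-\zeta)=\overline{(a,b)(\zeta)}$, so the Hermitian matrix of $Q$ on their span is real. Hence, for large $n$, $Q$ is negative definite on a complex two-dimensional space. ∎

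## Appendix B. Proof of Theorem 2.6

Eliminating $a$ from (2.3) gives

$$(H+4+z)G=(\mu+iVB)b,\qquad (H+z-V^2)b+(\mu-iVB^*)G=0. \tag{B.1}$$

In this form the KP limit $z\to0$ is a regular perturbation. Set $V=2\vartheta/\sqrt3$ and $\delta=1+\vartheta^2-\eta$, and write

$$\sqrt3\,G=e^{i\vartheta\zeta}\operatorname{sech}\zeta\,(u+v),\qquad b=e^{i\vartheta\zeta}\operatorname{sech}\zeta\,(u-v).$$

Then (B.1) is equivalent to

$$\big[S(u'-2v'-4i\vartheta v)\big]'=S\big[(z-3\delta)u-2zv\big], \tag{B.2}$$

$$-v''+2Tv'-\tfrac43i\vartheta(u'+v')+\big(2+\tfrac23\vartheta^2+z-\delta+4i\vartheta T\big)v+2\delta u=0. \tag{B.3}$$

If $(G,b)\in H^2(\mathbb R)^2$ and $|\operatorname{Im}\vartheta|<1$, the bracket on the left of (B.2) vanishes at infinity. Hence

$$(z-3\delta)\int Su=2z\int Sv. \tag{B.4}$$

**Analyticity.** Fix $\vartheta$ with $\vartheta^2\in(-1,\infty)$, and put $\ell=\sqrt{3+2\vartheta^2}>1$. At $z=\delta=0$ there is the solution $(u,v)=(1,0)$. The limiting systems of (B.1) at both ends have exponents $i\vartheta\pm1$ and $-i\vartheta\pm\ell$, two on each side of the imaginary axis. So (B.1) defines a Fredholm operator of index zero from $H^2(\mathbb R)^2$ to $L^2(\mathbb R)^2$.

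Linearize about this solution, marking variations by dots. Equations (B.4) and (B.2) give

$$\dot\delta=\dot z/3,\qquad \dot u'=2\dot v'+4i\vartheta\dot v .$$

With $\Phi=e^{2i\vartheta\zeta}\operatorname{sech}\zeta$, equation (B.3) then becomes

$$(H+\ell^2)(\Phi\dot v)=-\tfrac23\dot z\,\Phi. \tag{B.5}$$

Suppose that $\dot z=0$. Then $\Phi\dot v=O(e^{|\zeta|})$ solves the homogeneous equation. Since $\ell>1$, it must decay, and since $H\ge-1$, it vanishes. Thus $\dot\delta=0$, $\dot v=0$, and $\dot u$ is constant. This shows that the kernel is one-dimensional and that the derivative with respect to $\delta$ is transverse to the range.

Lyapunov–Schmidt reduction now gives a unique small analytic function $\delta(\vartheta,z)=O(z)$ for which (B.1) has a nonzero solution. It is even in $\vartheta$, by the reflection $\zeta\to-\zeta$. We can therefore solve $\vartheta^2=\eta-1+\delta$ for $\vartheta^2=F(\eta,z)$, analytically and uniformly on compact intervals of $\eta$.

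Enlarge the interval so that it contains values $\eta<1$. There the eigenvalue is nonreal for small $z$, so it is $\pm\Omega_0$ by Theorem 2.1. Analytic continuation in $k$ identifies it with $\pm\Omega_0$ on the whole interval.

**The second correction.** Let $\vartheta$ be real. By (B.4) and (B.5), $\delta=z/3+c_2z^2+O(z^3)$, where

$$c_2=\tfrac29\langle(H+\ell^2)^{-1}\Phi,\Phi\rangle,\qquad \vartheta^2=\eta-1 .$$

Since $AA^*=1-\partial_\zeta^2$ and $\ell^2-1=2\eta$,

$$(H+\ell^2)^{-1}=\frac1{2\eta}\big[1-A^*(\ell^2-\partial_\zeta^2)^{-1}A\big].$$

Also $A\Phi=2i\vartheta\Phi$ and $\|\Phi\|^2=2$. The autocorrelation of $\operatorname{sech}$ is $2x/\sinh x$, so

$$\langle(\ell^2-\partial_\zeta^2)^{-1}\Phi,\Phi\rangle=\frac2\ell\int_0^\infty\frac{xe^{-\ell x}\cos2\vartheta x}{\sinh x}\,dx=\frac1{2\ell}\sum_\pm\psi_1\Big(\frac{1+\ell}2\pm i\vartheta\Big).$$

This gives (2.7) for $\eta\ge1$. Both sides of (2.7) are analytic for $\eta>0$, so it holds there as well. ∎

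## Appendix C. The estimate in Theorem 3.2

We prove that $W>1+\frac29\nu^2$, and we may assume that $W\le\frac{11}9$. The quantities $\tau,s,\Lambda,D$ are those of Lemma 2.2, so $\tau^2=(1-s)/3$ and $\Lambda>0$. Put

$$n=s(1+\Lambda^2),\qquad d=\frac{\Lambda s}{\sqrt3E},\qquad u=\tau_1-\tau,\qquad X=\tfrac32V=\Lambda\big(1+\tfrac s2\big).$$

Inequality (3.7) reads $u^2+\|G_1\|^2\le d^2$.

**Step 1: a priori bounds.** By (3.4), $2mW\ge m^2+z$. Hence $m\le2W$ and $z\le W^2<\frac32$. By (2.5), $z=3(n-D)/(4-s)$ and $D\le s\Lambda^2/9$. Therefore

$$n\le\tfrac32z\le\tfrac94,\qquad \Lambda s\le\tfrac n2\le\tfrac98,\qquad z\ge\frac{3s}{4-s},\qquad E\ge\frac{12}{4-s}. \tag{C.1}$$

It follows that $\|G\|\le\tau+d\le11/(8\sqrt3)$, so $\|G\|^2<\frac23$. Also

$$\mu\tau_1\ge\tau(\tau-d)(E+\Lambda^2)\ge-\tfrac14d^2(E+\Lambda^2)\ge-\tfrac1{36}n^2\ge-\tfrac1{10}z .$$

Thus $N>0$, and (3.4) gives $V<2W$. Consequently $\Lambda\le\frac32V<4$ and $\eta\le(E+\Lambda^2)/3<7$.

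Next, $(E+\Lambda^2)^2\ge8(z+1+\Lambda^2)$, and $1+\Lambda^2\ge z(4-s)/(3s)$ by (2.5). So

$$\frac{\kappa^2}{\nu^2}=\frac{\mu^2}{4z}=\frac{(1-s)(E+\Lambda^2)^2}{12z}\ge\frac{4(1-s)(2+s)}{9s},$$

which gives

$$\nu^2\le\frac{9s}{8+5s-4s^2}. \tag{C.2}$$

**Step 2: the case $\mu\tau_1>E$.** By (3.4) and (3.5),

$$4W^2\ge2mW\ge z-1+2\mu\tau_1>5+3z .$$

By (C.1) and (C.2), $z\ge\frac34s\ge\frac23\nu^2$. Hence $W^2>1+\frac12\nu^2>(1+\frac29\nu^2)^2$, as required.

**Step 3: the case $\mu\tau_1\le E$.** Since $R\ge E$, (3.6) gives $m\le V/(1-\tau_1^2)$. Define

$$h(x)=(1-x^2)\big[\mu x+z(1-x^2)\big].$$

Because $N>0$, (3.4) implies

$$2XW\ge\tfrac32V^2+\tfrac32\big[h(\tau_1)-z\|G_1\|^2\big]. \tag{C.3}$$

We expand $h$ about $\tau$. Exactly,

$$h(\tau_1)=h(\tau)+h'(\tau)u-\big[(1-s)(E+\Lambda^2)+2zs+\tau(3+\Lambda^2-3z)u-zu^2\big]u^2 .$$

Both $z$ and the last bracket are at most

$$K_0=(1-s)(E+\Lambda^2)+2zs+\tau(3+\Lambda^2)d .$$

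So the bracket in (C.3) is at least $h(\tau)-|h'(\tau)|d-K_0d^2$. We estimate these three terms using (2.5), (C.1), $z/E^2\le\frac1{12}$ and $s\sqrt{1-s}\le\frac25$.

*The value.* The definition of $e$ gives

$$2h(\tau)=V^2-\tfrac{2+s}3D+\tfrac{4-s^2}3+\tfrac{(2+s)^2}9z .$$

Substituting $z=3(n-D)/(4-s)$, we find

$$\tfrac32V^2+\tfrac32h(\tau)=X^2+1-\frac{s^2}4+\frac{(2+s)^2n}{4(4-s)}-\frac{3(2+s)D}{2(4-s)} .$$

The last fraction is at most $s^2\Lambda^2(2+s)/24$.

*The slope.* From $h'(\tau)=\mu s-4z\tau(1-\tau^2)$ we obtain

$$(4-s)h'(\tau)=\tau\big[4s(1-s)(1-\Lambda^2)-6s^2\Lambda^2+(8+s)D\big].$$

Since $0\le(8+s)D\le s^2\Lambda^2$,

$$\tfrac32|h'(\tau)|d\le s^2\Big[\frac{\Lambda|1-\Lambda^2|}6+\frac{\Lambda^3}{10}\Big].$$

*The curvature.* Since $\tau d\le2\Lambda/45$,

$$\tfrac32K_0d^2\le s^2\Lambda^2\Big[\frac{(1-s)(3+\Lambda^2)}{18}+\frac s{12}+\frac{\Lambda(3+\Lambda^2)}{405}\Big].$$

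Adding these estimates, and using $\frac{2+s}{24}+\frac{1-s}6+\frac s{12}\le\frac14$, gives

$$2XW\ge X^2+1-\frac{s^2}4+\frac{(2+s)^2n}{4(4-s)}-s^2\mathcal E, \tag{C.4}$$

where

$$\mathcal E=\frac{\Lambda^2}4+\frac{\Lambda^4}{18}+\frac{\Lambda|1-\Lambda^2|}6+\frac{\Lambda^3}{10}+\frac{\Lambda^3(3+\Lambda^2)}{405}.$$

**Step 4: reduction to one variable.** Write $n=2\Lambda s+s(1-\Lambda)^2$. By (C.2),

$$\tfrac49X\nu^2\le\frac{2\Lambda s(2+s)}{8+5s-4s^2}.$$

For $0<s\le1$ we also have

$$\frac{(2+s)^2}{4(4-s)}\ge\frac{3s}4,\qquad \frac{(2+s)^2}{2(4-s)}-\frac{2(2+s)}{8+5s-4s^2}\ge\frac{2s}3 .$$

After clearing denominators, these reduce to $(1-s)^2\ge0$ and $4+51s^2-28s^3\ge0$. Thus (C.4) yields

$$\frac{2X}{s^2}\Big(W-1-\frac29\nu^2\Big)\ge\frac{(X-1)^2}{s^2}+\frac{(1-\Lambda)^2}2+\frac{\Lambda^2}4+\frac\Lambda6-\mathcal E. \tag{C.5}$$

If $0<\Lambda\le1$, then

$$\frac{\Lambda^2}4+\frac\Lambda6-\mathcal E\ge\Lambda^3\Big(\frac16-\frac1{18}-\frac1{10}-\frac4{405}\Big)=\frac{\Lambda^3}{810}>0 .$$

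If $1<\Lambda<4$, put $x=\Lambda-1$. Then

$$\frac{\Lambda^2}4+\frac\Lambda6-\mathcal E=\frac\Lambda3-\frac{37\Lambda^3}{135}-\frac{\Lambda^4}{18}-\frac{\Lambda^5}{405}\ge\frac\Lambda3-\Lambda^2\Big(\frac{3\Lambda}{10}+\frac{\Lambda^2}{15}\Big).$$

Moreover, $\frac12(1-\Lambda)^2+\frac13\Lambda\ge\frac5{18}\Lambda^2$. By (C.1),

$$\frac{X-1}s=\frac xs+\frac\Lambda2\ge\Lambda\Big(\frac12+\frac89x\Big).$$

So the right side of (C.5) is at least

$$\Lambda^2\Big[\Big(\frac12+\frac89x\Big)^2+\frac5{18}-\frac{11}{30}-\frac{13}{30}x-\frac{x^2}{15}\Big].$$

All coefficients of the polynomial in brackets are positive. In both cases, $W>1+\frac29\nu^2$. ∎
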